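# Infinite dimensional phantoms from a single minimal choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Happel and Huisgen-Zimmermann showed that a finitely generated module over a finite dimensional algebra lacks a right $\mathfrak A$-approximation precisely when it has an infinite dimensional $\mathfrak A$-phantom. Moreover, such a phantom can be chosen to have countable dimension and to be effective for a countable subclass of $\mathfrak A$. We give a short proof of the full theorem directly from the definitions. It needs neither the Harada–Sai Lemma nor a preliminary reduction to a countable subclass. That reduction becomes a corollary.

## 1. Introduction and preliminaries

Let $\Lambda$ be a finite dimensional algebra and $\mathfrak A$ a category of finitely generated $\Lambda$-modules. A right $\mathfrak A$-approximation of a module $X$, in the sense of Auslander–Smalø [2] and Enochs [3], gathers all maps from objects of $\mathfrak A$ to $X$ into a single one. Such approximations say much about the structure of $\mathfrak A$ (see [1]), but they need not exist. To fill this gap, Happel and Huisgen-Zimmermann introduced phantoms. Their main theorem [4, Theorem 9], stated as Theorem 5 below, says that the absence of an approximation is always witnessed by a phantom of infinite dimension. The result is taken up again in [6, 7, 8]. We know of no earlier proof along lines different from those of [4].

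That proof has two stages. The first [4, Proposition 8] produces a countable subclass of $\mathfrak A$ which already obstructs approximation. It is a recursive argument by contradiction, resting on the Harada–Sai Lemma [5]. (That lemma concerns indecomposable modules, so its use there for possibly decomposable ones calls for a further reduction.) The second stage is another recursion, which alternately absorbs a member of the countable subclass and minimizes the image of a map. The limit is then shown, again by contradiction, to be infinite dimensional.

Our purpose is to show that the first stage can be dropped and the second shortened. We minimize the dimension of a *submodule* of an object of $\mathfrak A$ through which a prescribed set of maps factors. With this choice, absorbing one map that did not factor before forces the dimension to rise. A single recursion therefore builds the phantom and its countable class together, and the infinite dimension is visible at each step.

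The idea that minimal dimension makes all subsequent maps injective comes from the second stage in [4], as does the passage to a direct limit. A related device occurs in Enochs's construction of covers from precovers [3]. What we add is the form of the minimization (Definition 3) and the resulting strict growth.

Section 2 motivates the definition by two examples and is not needed later. Section 3 contains the whole proof, which quotes no results. Section 4 records some by-products.

*Prerequisites:* We fix a finite dimensional algebra $\Lambda$ over a field $K$, and write $\Lambda\text{-mod}$ for the category of finitely generated left $\Lambda$-modules. We also fix $X\in\Lambda\text{-mod}$ and a nonempty full subcategory $\mathfrak A\subseteq\Lambda\text{-mod}$ closed under finite direct sums. Closure under direct summands is not assumed. Direct limits are taken over directed sets, and $\widehat{\mathfrak A}$ is the closure of $\mathfrak A$ under direct limits. The following notions, for a subclass $\mathfrak C\subseteq\mathfrak A$, are those of [4, Definitions 5].

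- A map $f:A\to X$ is a *$\mathfrak C$-approximation inside $\mathfrak A$* if $A\in\mathfrak A$ and every map from an object of $\mathfrak C$ to $X$ factors through $f$. Allowing $A\in\widehat{\mathfrak A}$ gives the $\mathfrak C$-approximations *inside $\widehat{\mathfrak A}$*. An *$\mathfrak A$-approximation*, without qualification, is understood to be inside $\mathfrak A$.

- A module $B\in\Lambda\text{-mod}$ is a *$\mathfrak C$-phantom of the first kind* if, for some finite nonempty $\mathfrak F\subseteq\mathfrak C$, it is a subfactor of the source of every $\mathfrak F$-approximation of $X$ inside $\mathfrak A$. These modules and their direct limits are the *$\mathfrak C$-phantoms of $X$ relative to $\mathfrak A$*. For $\mathfrak C=\mathfrak A$ one speaks of *$\mathfrak A$-phantoms*.

- A $\mathfrak C$-phantom is *effective* if it is the source of a $\mathfrak C$-approximation of $X$ inside $\widehat{\mathfrak A}$.

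## 2. Two motivating examples

The first example shows the pattern we wish to reproduce. It is the Kronecker version of an example of Igusa, Smalø and Todorov [9]; compare [4, Example 2].

**Example 1.** Let $\Lambda$ be the path algebra of the quiver with two arrows $\alpha,\beta:1\to2$. Let $X$ be the simple module at the vertex $1$, and let $\mathfrak A$ consist of the finite dimensional representations in which $\beta$ is bijective. Define $M_n\in\mathfrak A$ by bases $x_1,\dots,x_n$ and $y_1,\dots,y_n$ at the two vertices, with
$$\beta x_i=y_i,\qquad \alpha x_i=y_{i-1}\qquad (y_0=0).$$
Choose $f_n:M_n\to X$ with $f_n(x_1)\ne0$.

Suppose $f_n=f'h$, where $h:M_n\to A'$ and $A'\in\mathfrak A$. At the vertex $1$, the kernel of $h$ is stable under the shift $\beta^{-1}\alpha$ and does not contain $x_1$, so it is zero. Since $\beta$ is bijective, $h$ is injective. Thus $M_n$ embeds in the source of every $\{M_n\}$-approximation inside $\mathfrak A$, and the union of $M_1\subset M_2\subset\cdots$ is an infinite dimensional $\mathfrak A$-phantom. $\square$

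One might hope to obtain such a chain in general from relative approximations of least dimension. But these need not be phantoms.

**Example 2.** Let $\Lambda$ be the path algebra of $1\to2\to3\to4$. Let $X$ and $C$ be the uniserial modules supported on $\{1,2,3\}$ and $\{3,4\}$ respectively, and let $\mathfrak A$ consist of the finite direct sums of copies of $X$ and $C$. The space $\operatorname{Hom}_\Lambda(C,X)$ is spanned by one map, and this map is a $\{C\}$-approximation of least dimension inside $\mathfrak A$. Yet $C$ is not a phantom: the identity of $X$ is an $\mathfrak A$-approximation, so every phantom vanishes at the vertex $4$.

The identity of $X$ has a larger source than $C\to X$. However, only a one-dimensional submodule of that source, the socle, is needed to factor the maps from $C$. This submodule is a phantom. $\square$

## 3. Minimal frames and phantoms

Example 2 suggests measuring only the part of an approximation that is actually used.

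**Definition 3.** A *frame* for $C\in\mathfrak A$ is a triple $(A,f,U)$, consisting of an object $A\in\mathfrak A$, a map $f:A\to X$ and a submodule $U\subseteq A$, such that every map $C\to X$ factors through $f|_U$. The module $U$ need not belong to $\mathfrak A$. The frame is *minimal* if $\dim_KU$ is least among all frames for $C$.

**Lemma 4.** *Every $C\in\mathfrak A$ has a minimal frame. If $(A,f,U)$ is one, and $f=f'h$ for maps $h:A\to A'$ and $f':A'\to X$ with $A'\in\mathfrak A$, then $h$ is injective on $U$.*

*Proof.* If $g_1,\dots,g_r$ span $\operatorname{Hom}_\Lambda(C,X)$ over $K$, then $(C^r,(g_1,\dots,g_r),C^r)$ is a frame for $C$. Hence a minimal frame exists. In the second assertion, $f|_U$ factors through $f'|_{h(U)}$, so $(A',f',h(U))$ is again a frame for $C$. Minimality gives $\dim_Kh(U)\ge\dim_KU$. $\square$

**Theorem 5** (Happel and Huisgen-Zimmermann [4, Theorem 9]). *For $\mathfrak A$ and $X$ as above, these three statements are equivalent:*

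(1) *$X$ has no $\mathfrak A$-approximation.*

(2) *For some countable $\mathfrak C\subseteq\mathfrak A$, there is an effective $\mathfrak C$-phantom of $X$ relative to $\mathfrak A$ whose $K$-dimension is countably infinite.*

(3) *Some $\mathfrak A$-phantom of $X$ is infinite dimensional over $K$.*

*Proof.* '(1)$\implies$(2)'. Start with any $C_1\in\mathfrak A$. Given $C_n$, choose a minimal frame $(A_n,f_n,U_n)$ for it. By (1), some map $d_n:D_n\to X$ with $D_n\in\mathfrak A$ does not factor through $f_n$. Put
$$C_{n+1}=A_n\oplus D_n .$$
Maps defined on either summand extend by zero to $C_{n+1}$. Hence
$$\text{every map } A_n\to X \text{ or } D_n\to X \text{ factors through } f_{n+1}|_{U_{n+1}}. \tag{$*$}$$
In particular, $f_n=f_{n+1}h_n$ for some $h_n:A_n\to A_{n+1}$ with image in $U_{n+1}$.

The restriction $u_n:U_n\to U_{n+1}$ of $h_n$ is injective by Lemma 4. It is not surjective. For otherwise $f_{n+1}|_{U_{n+1}}=f_nu_n^{-1}$, and by $(*)$ the map $d_n$ would factor through $f_n$.

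Set $\mathfrak C=\{A_n\mid n\ge1\}$, and let $H$ be the direct limit of
$$U_1\hookrightarrow A_1\xrightarrow{\,h_1\,}U_2\hookrightarrow A_2\xrightarrow{\,h_2\,}U_3\hookrightarrow\cdots .$$
We read this limit along each of its two cofinal subchains.

First, $H=\varinjlim U_n$ is a strictly increasing union of finite dimensional modules, so $\dim_KH=\aleph_0$. If $f':A'\to X$ is an $\{A_n\}$-approximation inside $\mathfrak A$, then $f_n$ factors through $f'$, and Lemma 4 embeds $U_n$ in $A'$. So each $U_n$ is a $\mathfrak C$-phantom of the first kind, and $H$ is a $\mathfrak C$-phantom.

Second, $H=\varinjlim A_n$ belongs to $\widehat{\mathfrak A}$, and the $f_n$ induce a map $f:H\to X$. By $(*)$, every map $A_n\to X$ factors through $f_{n+1}$, hence through $f$. So $H$ is effective.

'(2)$\implies$(3)'. A finite subset of $\mathfrak C$ is a finite subset of $\mathfrak A$, so every $\mathfrak C$-phantom is an $\mathfrak A$-phantom.

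'(3)$\implies$(1)'. Suppose $A\to X$ is an $\mathfrak A$-approximation. It is then an $\mathfrak F$-approximation for every $\mathfrak F\subseteq\mathfrak A$, so all phantoms of the first kind have dimension at most $\dim_KA$. The same bound holds for their direct limits, since any finitely many elements of a direct limit lie in the image of one term. $\square$

## 4. Countable obstructions and more general rings

The statement on which the original proof was built now follows at once.

**Corollary 6** ([4, Proposition 8]). *If $X$ has no $\mathfrak A$-approximation, then, for some countable $\mathfrak C\subseteq\mathfrak A$, it has no $\mathfrak C$-approximation inside $\mathfrak A$.*

*Proof.* Take $\mathfrak C$ as in the proof of Theorem 5. The source of a $\mathfrak C$-approximation inside $\mathfrak A$ would be finite dimensional and contain a copy of every $U_n$. But $\dim_KU_n\ge n-1$. $\square$

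**Remarks 7.** (1) The class $\mathfrak C$ in Theorem 5(2) can be made to contain any prescribed objects $E_1,E_2,\dots$ of $\mathfrak A$. Use $C_{n+1}=A_n\oplus D_n\oplus E_n$ in the recursion, so that $(*)$ also covers the maps $E_n\to X$, and take $\mathfrak C=\{A_n,E_n\mid n\ge1\}$.

(2) The base field served only to supply a first frame and a measure of size. Let $\Lambda$ be any ring, and $\mathfrak A$ a nonempty class of modules of finite length closed under finite direct sums. Let $X$ be a module such that $\operatorname{Hom}_\Lambda(C,X)$ is finitely generated over $\operatorname{End}_\Lambda(C)$ for all $C\in\mathfrak A$. In Lemma 4, take the $g_i$ to be generators over this endomorphism ring, and replace dimension by length throughout. The proof of Theorem 5 then goes through unchanged, with the phantom in (2) countably generated and of infinite length. In particular, the theorem holds for finitely generated modules over any Artin algebra.
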